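\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{exam}{Example}
\newtheorem{cor}{Corollary}

\title{\bf The number of graphs of given diameter:\\ the whole range and the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, uniformly for $3\le d\le n-3$, there are
$$(1+o(1))\left(\frac{d-2}{2}\,n_{(d-1)}3^{n-d+1}2^{\binom{n-d+1}{2}}
+\frac12\, n_{(d+1)}(3d)^{n-d-1}\right)$$
labeled graphs with $n$ vertices and diameter $d$, where $n_{(k)}=n!/(n-k)!$.
F\"uredi and Kim found the two terms in two separate ranges and asked what happens in between.
The typical graph changes from a snake to a block plus a path at
$n-d=2\log_2 n-3+o(1)$, in a window of width $\Theta(1/\log n)$, and there is no third phase.
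We determine the proportion of each type in the window, the best uniform error term,
and an expansion to arbitrary order.
We also count the unlabeled graphs, whose threshold is larger by $2\log_2(4/3)$.
\end{abstract}

\section{Introduction, notations}

Denote by $g(n,d)$ the number of graphs of diameter $d$ on the vertex set $[n]=\{1,\dots,n\}$.
Almost every graph has diameter 2.
For fixed $d\ge3$, Tomescu~\cite{T96} obtained $g(n,d)=2^{\binom n2}(6\cdot 2^{-d}+o(1))^n$.
F\"uredi and Kim~\cite{FK} found an asymptotic formula for $3\le d<n-c_1\log n$,
and a different one for $d>n-c_2\log n$; their argument takes $c_1\ge41$ and $c_2\le 1/6$.
They left the case $n-d=\Theta(\log n)$ open.
For fixed $d$ their error estimate was later improved by Fedoryaeva~\cite{F17}.
Here we close the gap between the two ranges and find the true size of the error.

Logarithms are to base 2, and $n_{(k)}=n(n-1)\cdots(n-k+1)$.
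Estimates involving $n$ and $d$ are for $n\to\infty$ and are uniform in $d$.
Throughout,
$$s:=n-d-1,\qquad \beta_k:=\frac{3^{k+2}\,2^{\binom{k+2}{2}}}{(k+2)!}.$$
We say that $d$ is in the {\it block range} if $s>\frac32\log d$,
and in the {\it snake range} if $s\le 3\log d$.
These ranges overlap. In the first one $s\to\infty$, and in the second one $d=n-O(\log n)$.

\section{The two typical classes}\label{classes}

Both constructions are from~\cite{FK}. We use slightly smaller classes, which are easier to count. Put
$$h_1=h_1(n,d):=\frac{d-2}{2}\,n!\,\beta_s,\qquad
h_2=h_2(n,d):=\frac{n!}{2}\,\frac{(3d)^s}{s!}.$$
These are the two terms in the abstract.

\begin{exam}\label{ex1} {\bf A block plus a path.}\quad{\rm
Choose $1\le i\le d-2$ and two disjoint paths in $[n]$, one with $i$ vertices from $x$ to $a$,
and one with $d-1-i$ vertices from $b$ to $y$.
Take any graph on the set $S$ of the other $s+2$ vertices, and join each vertex of $S$ to at most one of $a,b$.
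There are $2h_1$ such choices.
The graph is put in $\mathcal H_1$ if each of $a,b$ has at least two neighbors in $S$,
and every pair in $S\cup\{a,b\}$ other than $\{a,b\}$ has a common neighbor in $S$.}
\end{exam}

By the union bound, a proportion $O(s^2(3/4)^s+s(5/6)^s)$ of the choices is rejected.
For an accepted choice $\{x,y\}$ is the only pair at distance at least $d$, and its distance is $d$.
Exactly two of the distance classes from $x$ are not singletons; they are consecutive, and their union is $S$.
So every member of $\mathcal H_1$ arises twice, and
\begin{equation}\label{eq:H1}
|\mathcal H_1|=(1-o(1))h_1\quad\text{in the block range.}
\end{equation}

\begin{exam}\label{ex2} {\bf Snakes.}\quad{\rm
A {\it foot} is a subset of $\{4,\dots,d-4\}$ of the form $\{i\}\cup I$ with $I\subseteq\{i+1,i+2\}$.
A {\it pattern} is a family of $s$ feet such that elements of different feet differ by at least 2.
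Take a path $v_0v_1\dots v_d$, and for each foot $F$ of a pattern add a vertex with neighborhood $\{v_j:j\in F\}$.
Let $\mathcal H_2$ consist of all copies of these graphs on $[n]$.}
\end{exam}

These graphs have diameter $d$, attained only by $\{v_0,v_d\}$, and $\mathcal H_1\cap\mathcal H_2=\emptyset$.
The isomorphism type of the graph rooted at $v_0$ determines the pattern.
In the snake range there are $(1-o(1))d^s/s!$ ways to select the least elements of the feet
from $\{4,\dots,d-6\}$ with gaps at least 4, and each selection gives $4^s$ patterns.
An automorphism fixing $v_0$ can only exchange added vertices with the corresponding vertices $v_{i+1}$,
and such an exchange requires $i+2\in I$.
Thus a selection gives at least $n!(1+1+\frac12+\frac12)^s$ labeled rooted graphs, and
\begin{equation}\label{eq:H2}
|\mathcal H_2|\ge(1-o(1))h_2\quad\text{in the snake range.}
\end{equation}

\section{Results}

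\begin{thm}\label{thm1}
Let $\gamma=2\log(6/5)=0.526\dots$. For $3\le d\le n-3$,
$$g(n,d)=\left(1+O(n^{-\gamma}\log n)\right)(h_1+h_2),$$
and here $O$ cannot be replaced by $o$.
For $3\le d\le n-1$, almost all graphs of diameter $d$ are in $\mathcal H_1\cup\mathcal H_2$.
\end{thm}

For the two values $d=n-2$ and $d=n-1$ the correct asymptotic is $h_2$ alone.

\begin{thm}\label{thm2}
Let $3\le d\le n-1$ and $L=\log n$, and define $\xi$ by
$$n-d=2L-3+\frac{2\log L+\xi}{L}.$$
The proportion of the graphs of diameter $d$ that lie in $\mathcal H_1$ is
$$\frac{18\cdot 2^{\xi}}{1+18\cdot 2^{\xi}}+o(1).$$
Moreover, $g(n,d)\sim h_1$ if and only if $\xi\to\infty$,
and $g(n,d)\sim h_2$ if and only if $\xi\to-\infty$.
\end{thm}

In particular the snake formula holds for $n-d\le 2\log n-3$,
and the block formula holds for $n-d\ge2\log n-3+\delta$ with any fixed $\delta>0$.

Both theorems come from the following expansion. Put $M:=s+3$ and
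$$u_r:=n_{(d-2)}2^{\binom M2}\binom Mr(1+2^{-r})^{M-r},\qquad
h_3:=\frac32\,d^2\,n!\,\beta_{s-1}.$$
Then $h_1=\frac{d-2}{2}u_1$, and $u_r/u_1=\Theta\big(s^{r-1}((2+2^{1-r})/3)^s\big)$ for fixed $r$ and $s\to\infty$.

\begin{thm}\label{thm3}
There are polynomials $P_r$ of degree at most $2r$, with $P_1(s)=(137s^2-209s)/54$, that have the following property.
Fix $R\ge1$ and let $3\le d\le n-2$; if $d=3$, assume $R\le2$. Then $g(n,d)=E_1+E_2$, where
\begin{align}
E_1&=h_1+h_3+\sum_{r=2}^R\left(d-3-(-1)^r\right)u_r+O(d\,u_{R+1})\label{eq:E1}\\
\intertext{in the block range and $E_1=0$ outside it, and}
E_2&=h_2\bigg(1+\sum_{r=1}^R\frac{P_r(s)}{d^r}+O\left((s^2/d)^{R+1}\right)\bigg)\label{eq:E2}
\end{align}
in the snake range and $E_2=0$ outside it.
\end{thm}

For example, for fixed $d\ge3$ with $d\ne4$ we get
$$\frac{g(n,d)}{h_1}-1\sim\frac{2(d-4)}{3(d-2)}\,n\left(\frac56\right)^{n-d}.$$
For $d=4$ this term vanishes, and the relative error is $\Theta(n^2(3/4)^n)$.

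\begin{thm}\label{thm4}
For $3\le d\le n-3$ the number of unlabeled graphs with $n$ vertices and diameter $d$ is
$$(1+o(1))\left(\frac{d-2}{2}\,\beta_s+\frac{(4d)^s}{2\,s!}\right),$$
and almost all of them are isomorphic to members of $\mathcal H_1\cup\mathcal H_2$.
The proportion coming from $\mathcal H_1$ is as in Theorem~\ref{thm2},
with $L=\log(4n/3)$ and with $27/2$ in place of $18$.
\end{thm}

\begin{cor}\label{cor}
$$\max_{2\le d\le n-2}\ \frac{\sum_{d'>d}g(n,d')}{g(n,d)}=\left(\frac23+o(1)\right)\frac{\log n}{n}.$$
\end{cor}

This ratio was known to tend to zero for fixed $d$ (Tomescu~\cite{T96}),
for $d\ll\sqrt n/\log n$ (Grable~\cite{G95}), and in the two ranges of~\cite{FK}.

As in~\cite{FK}, we start from the partition of a graph by distance from a root.
We then factor the count over the runs of non-singleton classes,
and give the roots signed weights so that each graph is counted exactly once.

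\section{Lemmas on layers and runs}\label{lemmas}

From now on $s\ge1$, unless stated otherwise.
A {\it rooted graph} is a pair $(G,x)$, where $G$ is a connected graph on $[n]$
and the largest distance from $x$ is $d$.
The {\it layer} $N_i$ is the set of vertices at distance $i$ from $x$.
With $n_i=|N_i|$, the {\it profile} is $\mathbf n=(n_1,\dots,n_d)$, and $n_0=1$.
Edges inside layers are arbitrary, and each vertex of $N_i$ has a nonempty neighborhood in $N_{i-1}$.
Hence there are $n!\,w(\mathbf n)$ rooted graphs of profile $\mathbf n$, where
\begin{equation}\label{eq:w}
w(\mathbf n)=\prod_{i=1}^d\frac{2^{\binom{n_i}{2}}(2^{n_{i-1}}-1)^{n_i}}{n_i!}.
\end{equation}

If $G$ has diameter $d$, let $D(G)$ be the graph formed by its pairs at distance $d$, without isolated vertices.
Call $(G,x)$ {\it good} if $G$ has diameter $d$ and $D(G)$ is a star (possibly a single edge), and {\it bad} otherwise.
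Define
$$\phi(G,x):=\begin{cases}
1-n_d/2&\text{if $(G,x)$ is good,}\\
1/|V(D(G))|&\text{if $(G,x)$ is bad and $G$ has diameter $d$,}\\
0&\text{if the diameter of $G$ exceeds $d$.}
\end{cases}$$
The values of $\phi$ at the roots of a graph of diameter $d$ add up to 1;
for a star with $t$ edges the sum is $t/2+(1-t/2)$. Also $|\phi|\le n_d$.

A {\it run} of a profile is a maximal string $(m_1,\dots,m_\ell)$ of consecutive entries that are all at least 2.
Its {\it length} is $\ell$, its {\it excess} is $\sum(m_i-1)$, and its {\it weight} is
$$\prod_{i=1}^\ell\frac{2^{\binom{m_i}{2}}(2^{m_i}-1)^{m_{i+1}}}{m_i!},\qquad\text{where } m_{\ell+1}:=1.$$
The excesses of the runs add up to $s$, and the product of their weights is
$(2^{n_d}-1)w(\mathbf n)\ge n_dw(\mathbf n)$.
Let $c_{k,\ell}$ be the total weight of all runs of excess $k$ and length $\ell$, and let $c_k:=\sum_\ell c_{k,\ell}$.
The runs $(2)$, $(3)$, $(2,2)$ have weights $3$, $28/3$, $27$, so $c_1=3$ and $c_2=109/3$.

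Let $\Sigma_j$ be the sum of $\phi$ over the rooted graphs with $j$ runs.
A profile is determined by its runs and their starting positions. Therefore
\begin{equation}\label{eq:T}
g(n,d)=\sum_{j=1}^s\Sigma_j,\qquad |\Sigma_j|\le n!\,T_j,\qquad
T_j:=\frac{d^j}{j!}\sum_{\substack{k_1+\dots+k_j=s\\ k_1,\dots,k_j\ge1}}c_{k_1}\cdots c_{k_j}.
\end{equation}

\begin{lem}\label{lm:half}
If all runs have length at most $2$ and $n_1=n_2=n_3=n_{d-1}=n_d=1$, then $\phi(G,x)=1/2$.
\end{lem}

\begin{proof}
Take a shortest path $v_0\dots v_d$ from $x$ to $N_d$.
Going back to the nearest singleton layer, we see that every vertex off the path
is within distance 2 of one of $v_3,\dots,v_{d-3}$.
So all pairs except $\{v_0,v_d\}$ are at distance less than $d$.
\end{proof}

\begin{lem}\label{lm:tri}
Fix $0<\lambda<1$, $0<\mu\le1$ and an integer $r\ge0$. As $m\to\infty$,
$$\sum_{\substack{a+b+c=m\\ a,c\ge r,\ b\ge0}}\binom{m}{a,b,c}\lambda^{ac}\mu^b
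=O\left(m^r(\mu+\lambda^r)^m\right).$$
\end{lem}

\begin{proof}
By symmetry it suffices to consider $a\le c$.
The terms with a given $a$ add up to at most $\binom ma(\mu+\lambda^a)^{m-a}$, which settles $a=r$.
The values $r<a\le m^{2/3}$ contribute at most $2^{o(m)}(\mu+\lambda^{r+1})^m$,
and the larger ones at most $3^m\lambda^{m^{4/3}}$.
\end{proof}

\begin{lem}\label{lm:run}
Fix $K\ge1$. As $k\to\infty$,
$$c_{k,2}=\left(1+O(k(5/6)^k)\right)\beta_k,\qquad c_{k,1}+c_{k,3}=O\left(k^2(5/6)^k\beta_k\right),$$
$$\sum_{\ell\ge4}K^\ell c_{k,\ell}\le(2/3+o(1))^k\beta_k.$$
In particular $c_k=O(\beta_k)$.
\end{lem}

\begin{proof}
We have $c_{k,1}\le 2^{\binom{k+2}2}/(k+1)!=O(k3^{-k}\beta_k)$. With $m=k+2$,
\begin{equation}\label{eq:two}
c_{k,2}=\frac{2^{\binom m2}}{m!}\sum_{\substack{a+b=m\\ a,b\ge2}}\binom ma(1-2^{-a})^b(2^b-1).
\end{equation}
Here $2^b-1-b2^{b-a}\le(1-2^{-a})^b(2^b-1)\le2^b$,
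so the binomial theorem shows that the sum is $3^m+O(m(5/2)^m)$. Next, with $m=k+3$,
$$c_{k,3}\le\frac{2^{\binom m2}}{m!}\sum_{\substack{a+b+c=m\\ a,b,c\ge2}}
\binom{m}{a,b,c}2^{-(a-1)c}(1-2^{-a})^b.$$
The terms with $a=2$ add up to at most $\binom m2(5/4)^{m-2}$.
For $a\ge3$ use $\binom{m}{a,b,c}\le m\binom{m-1}{a-1,b,c}$ and Lemma~\ref{lm:tri} with $r=2$;
these terms give $O(m^3(5/4)^m)$.
Since $\beta_k=m(3/2)^{m-1}2^{\binom m2}/m!$, the bound on $c_{k,3}$ follows.

Now let $\ell\ge4$. Put $x_i=m_i-1\ge1$ and $Q=\sum_{j\ge i+2}x_ix_j$. Then
$$\sum_{i=1}^\ell\left(\binom{m_i}2+m_im_{i+1}\right)=\binom k2-Q+3k-x_1+\ell,$$
and $m_i!\ge2\,x_i!$. So the weight of the run is at most
$$\frac{8^k2^{\binom k2}}{k!}\binom{k}{x_1,\dots,x_\ell}2^{-Q}
=O\left(k^2(2/3)^k\beta_k\right)\binom{k}{x_1,\dots,x_\ell}2^{-Q}.$$
It remains to prove that $\sum K^\ell2^{-Q(f)}\le2^{o(k)}$.
Here the sum is over all $\ell\ge4$ and all surjections $f:[k]\to[\ell]$,
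and $Q(f)$ counts the pairs of elements whose values differ by at least 2.

Let $t=\lceil k^{2/3}\rceil$. The maps with $Q(f)\ge t^2$ contribute at most $(Kk)^k2^{-t^2}=o(1)$.
If $Q(f)<t^2$, then the $t$-th smallest and the $t$-th largest of $f(1),\dots,f(k)$ differ by at most 1.
Hence for some $i<\ell$ the set $Z=\{z:f(z)\notin\{i,i+1\}\}$ has at most $2t$ elements, and $\ell\le2t+2$.
There are $k^{O(t)}=2^{o(k)}$ choices for $\ell$, $i$, $Z$ and $f|_Z$, and each has at most $2^{k-|Z|}$ extensions.
As $\ell\ge4$, each of $i$ and $i+1$ differs by at least 2 from some member of $[\ell]$,
and that value is taken on $Z$. Thus $Q(f)\ge k-|Z|$,
and the extensions of one choice contribute at most $K^{2t+2}=2^{o(k)}$.
\end{proof}

The next lemma shows that only the two ends of the sum in (\ref{eq:T}) matter.
Call $j\in[s]$ {\it large} if $s\le3\log d$ and $s-j+1\le\frac32\log d$, and {\it small} otherwise.
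Large indices occur only in the snake range, and small ones only in the block range.
Put $\varepsilon:=ds2^{-s}$. Note that
\begin{equation}\label{eq:eps}
\varepsilon\le s2^{-s/3}\quad\text{in the block range.}
\end{equation}

\begin{lem}\label{lm:ends}
Define $T_j$ as in (\ref{eq:T}) from any fixed positive sequence with $c_1=\alpha$ and $c_k=O(\beta_k)$.
Let $X=d\beta_s$ and $Y=(\alpha d)^s/s!$. For every fixed $i\ge1$,
$$\sum_{j\text{ large},\ j\le s-i}T_j=O\left((s^2/d)^iY\right),\qquad
\sum_{j\text{ small},\ j>i}T_j=O(\varepsilon^iX).$$
\end{lem}

\begin{proof}
Write $k=s-j+1$, and let $C$ denote suitable constants.

We have $c_t\le\alpha^tC^{t-1}2^{\binom t2}$ for all $t\ge1$.
The sum defining $T_j$ has $\binom{s-1}{k-1}\le s^{k-1}$ terms.
In each of them $\sum_\nu(k_\nu-1)=k-1$, so $\sum_\nu\binom{k_\nu}2\le\binom k2$.
Also $d^j/j!\le(s/d)^{k-1}d^s/s!$. Hence
$$T_j\le Y\left(Cs^22^{k/2}/d\right)^{k-1}.$$
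For large $j$ the base is at most $d^{-1/5}$. So the terms with $k-1\ge5i$ add up to $O(d^{-i}Y)$.
Each term with $i\le k-1<5i$ is $O((s^2/d)^iY)$. This proves the first estimate.

For the second we use a standard argument for rapidly growing sequences (cf.~\cite{B75}).
The ratio $\beta_{t+1}/\beta_t=3\cdot2^{t+2}/(t+3)$ is increasing, so for $m\ge2$
$$\sum_{t=1}^m\beta_t\beta_{m+1-t}\le2\beta_1\beta_m+m\beta_2\beta_{m-1}\le C\beta_m.$$
Induction on $j$ gives $\sum c_{k_1}\cdots c_{k_j}\le C^j\beta_k$.
Moreover $\beta_k/\beta_s\le\prod_{t=k}^{s-1}(s2^{-t})$. Thus
$$T_j\le CX\left(Cds2^{-(s+k)/2}\right)^{j-1}.$$
For small $j$ we have $s+k>3\log d$, so the base is at most $Cs2^{-s/6}\le2^{-s/7}$.
The terms with $j-1\ge7i$ add up to $O(2^{-is}X)$.
Each term with $i\le j-1<7i$ is $O(\varepsilon^{j-1}X)$, which is $O(\varepsilon^iX)$ by (\ref{eq:eps}).
\end{proof}

We can now define the two parts in Theorem~\ref{thm3}.
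In the block range let $E_1$ be the sum of those $\Sigma_j$ for which $j$ is small or $j\le2$;
outside it let $E_1=0$. Let $E_2$ be the sum of the remaining $\Sigma_j$.
All indices in $E_2$ are large, and in the snake range they include every $j\ge s-R$.

\section{Proof of Theorem \ref{thm3}: the block range}\label{block}

Call a quantity {\it negligible} if its absolute value is at most $(2/3+o(1))^sh_1$.
Such a quantity is $o(d\,u_{R+1})$. Put
$$\Lambda:=\frac{n!}{M!}\,2^{\binom M2},\qquad p_r:=\binom Mr(1+2^{-r})^{M-r},$$
so that $u_r=\Lambda p_r$. Since $h_1=\frac{d-2}2\Lambda M(3/2)^{M-1}$, the quantity $d\Lambda M^{O(1)}$ is negligible.
So is $n!\,d\beta_{s-1}=O(s2^{-s}h_1)$. We divide the terms of $E_1$ according to the number of runs.

\medskip
{\bf Case 1.}\quad $j\ge3$.

By Lemma~\ref{lm:ends} these terms add up to $O(\varepsilon^2h_1)$.
This is negligible by (\ref{eq:eps}), because $2^{-2/3}<2/3$.

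\medskip
{\bf Case 2.}\quad $j=2$.

The profiles in which both runs have excess at least 2 contribute
$O(n!\,d^2s\beta_{s-2})=O(\varepsilon s^22^{-s}h_1)$, which is negligible.
The others have a run $(2)$ and a run of excess $s-1$.
Two given runs of lengths 1 and 2 can be placed in $d^2+O(d)$ ways,
and Lemma~\ref{lm:half} applies to all but $O(d)$ of these placements.
So by Lemma~\ref{lm:run} the contribution is
$$\frac12\,n!\cdot3\beta_{s-1}\left(d^2+O(d)+O(d^2s^2(5/6)^s)\right).$$
The main term is $h_3$ and the first error is negligible.
The second error is $O(\varepsilon s^2(5/6)^sh_1)$.
It is also negligible, since $\frac56\,2^{-1/3}<\frac23$ (that is, $125<128$).

\medskip
{\bf Case 3.}\quad $j=1$.

Call a profile {\it narrow} if its entries larger than 1 all lie in a {\it window}
of three positions $i,i+1,i+2$, where $1\le i\le d-2$.
A profile with one run is narrow unless the run has length at least 4,
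and the contribution of those runs is negligible by Lemma~\ref{lm:run}.
A narrow profile with two runs is determined by the runs and the position of the first one.
These profiles contribute $O(n!\,d\sum_{k=1}^{s-1}c_kc_{s-k})=O(n!\,d\beta_{s-1})$, which is negligible.
So we may replace $\Sigma_1$ by the sum of $\phi$ over all rooted graphs with a narrow profile.
We first show that $\phi$ can be replaced by $1-n_d/2$, and then evaluate the sum.

\medskip
{\bf Step 1.}\quad {\it The sum of $n_d$ over the bad rooted graphs with a narrow profile is $O(d\,u_{R+1})$.}

Suppose first that $d\ge4$. Let $W=N_i\cup N_{i+1}\cup N_{i+2}$, so that $|W|=M$.
We claim that $(G,x)$ is good if all pairs in $W$ are at distance at most 3 in $G$.
If $i+2<d$, write $N_d=\{y\}$.
The vertices outside $W$ other than $x$ and $y$ are cut vertices,
so they do not belong to a pair at maximum distance.
If $y$ is defined, it is within distance $d-3$ of $W$, hence within distance $d$ of every vertex.
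Thus the diameter is $d$, and $D(G)$ is a star, with center $y$ if $i+2<d$ and with center $x$ otherwise.
This proves the claim.

So a bad rooted graph has vertices $z,z'\in W$ at distance at least 4.
Choose the window, the vertices of the layers outside it, and $z,z'$, in at most $dM^2n!/M!$ ways.
Let $W'=W\setminus\{z,z'\}$.
Let $A,A',U,U'$ be the neighborhoods in $W'$ of $N_{i-1}$, $N_{i+3}$, $z$, $z'$, respectively,
with $A'=\emptyset$ if $i+2=d$.
These four sets and $G[W']$ leave $O(1)$ possibilities for $G$.
The sets $A,A'$ are disjoint and have no edge between them, and the same holds for $U,U'$.
Given the four sets, there are therefore at most $2^{\binom{M-2}2-(|A||A'|+|U||U'|)/2}$ choices for $G[W']$.
Lemma~\ref{lm:tri} with $\lambda=2^{-1/2}$, $\mu=1$, $r=0$ gives $\sum_{A,A'}2^{-|A||A'|/2}=O(2^M)$.
Since $n_d\le M$, the sum in question is
$$O\left(dM^3\,\frac{n!}{M!}\,2^{\binom{M-2}2}4^M\right)=O(d\Lambda M^3),$$
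which is negligible.

Now let $d=3$, and let $F$ be the graph formed by the pairs at distance at least 3 in $G$.
The sum of $n_3$ over the roots of $G$ is at most $2|E(F)|$.
If $(G,x)$ is bad, then $F$ is not a star; note that a shortest path of length 4 gives two disjoint edges of $F$.
If an edge of $F$ meets all other edges and is in no triangle, then $F$ is a double star with this central edge.
So all edges of $F$ but at most one lie in a triangle or in a pair of disjoint edges,
and $|E(F)|$ is at most four times the number of these configurations.
The ends of an edge of $F$ have no common neighbor in $G$.
Hence the total number of configurations, over all $G$, is
$2^{\binom n2}O(n^32^{-n}+n^4(9/16)^n)=O(u_3)$. This suffices, as $R\le2$.

\medskip
{\bf Step 2.}\quad {\it Evaluation of $n!\sum w(\mathbf n)(1-n_d/2)$ over the narrow profiles.}

Give each narrow profile its rightmost window, and let $(a,b,c)$ be the entries there, $a+b+c=M$.
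Either this is the last window, or it is one of the other $d-3$ windows and $a\ge2$. Put
$$\omega(a,b,c)=\binom{M}{a,b,c}2^{-ac}(1-2^{-a})^b(1-2^{-b})^c,$$
which vanishes when $b=0$ and $c\ge1$.
By (\ref{eq:w}) our sum equals $\Lambda(\frac{d-3}2S_1+S_2)$, where
$$S_1=\sum_{a\ge2,\,b\ge0,\,c\ge1}\omega(a,b,c)(2^c-1),\qquad
S_2=\sum_{a\ge1,\,b\ge0,\,c\ge1}\omega(a,b,c)\left(1-\frac c2\right).$$
We have $0\le1-(1-2^{-b})^c\le M2^{-b}$.
By Lemma~\ref{lm:tri} with $\lambda=\mu=1/2$ and $r=1$,
omitting the factor $(1-2^{-b})^c$ changes each sum by $O(M^3)$.
(For $S_1$ first use $\binom M{a,b,c}\le M\binom{M-1}{a-1,b,c}$.)
After this the binomial theorem evaluates the sums over $b$ and $c$.
With the symmetric function $q(a,t)=\binom Ma\binom{M-a}t2^{-at}$ we obtain
\begin{align*}
S_1+O(M^3)&=\sum_{a\ge2}\binom Ma\left((1+2^{-a})^{M-a}-1\right)=\sum_{a\ge2,\,t\ge1}q(a,t),\\
S_2+O(M^3)&=\sum_{a\ge1}\binom Ma\left(1-(1-2^{-a})^{M-a}-\frac{M-a}{2^{a+1}}\right)
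=\sum_{a,t\ge1}e_t\,q(a,t),
\end{align*}
where $e_1=1/2$ and $e_t=(-1)^{t-1}$ for $t\ge2$.
The terms with $a,t\le R$ are $O(M^{2R})$.
Those with $a,t>R$ add up to $O(p_{R+1})$ by Lemma~\ref{lm:tri}.
For $r\le R$ we have $\sum_{t>R}q(r,t)=\sum_{a>R}q(a,r)=p_r+O(M^{2R})$. Therefore
$$S_1=p_1+2\sum_{r=2}^Rp_r+O(p_{R+1}),\qquad
S_2=\frac{p_1}2-\sum_{r=2}^R(-1)^rp_r+O(p_{R+1}).$$
It follows that
$$\Sigma_1=h_1+\sum_{r=2}^R\left(d-3-(-1)^r\right)u_r+O(d\,u_{R+1}).$$
Together with Cases 1 and 2 this proves (\ref{eq:E1}).

\section{Proof of Theorem \ref{thm3}: the snake range}\label{snake}

By Lemma~\ref{lm:ends} the terms of $E_2$ with $j<s-R$ add up to $O((s^2/d)^{R+1}h_2)$.
Consider a rooted graph with at least $s-R$ runs, and a shortest path $v_0\dots v_d$ from the root to $N_d$.
Every run has excess, and hence length, at most $R+1$.
So each vertex of $N_i$ is within distance $2R+2$ of $v_i$.
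Put $K=4R+4$. Then any pair at distance at least $d$ has one vertex in $N_0\cup\dots\cup N_K$
and the other in $N_{d-K}\cup\dots\cup N_d$.

Let $p\ge K$ be minimal and $q\le d-K$ maximal with $n_p=n_q=1$.
The {\it head} is the graph induced by $N_0\cup\dots\cup N_p$, rooted at $v_0$.
The {\it tail} is the graph induced by $N_q\cup\dots\cup N_d$, rooted at $v_q$.
Their sizes are bounded in terms of $R$. For $z$ in the head and $z'$ in the tail,
$${\rm dist}(z,z')-d=\big({\rm dist}(z,v_p)-p\big)+\big({\rm dist}(v_q,z')-(d-q)\big).$$
Hence $\phi$ depends only on the isomorphism types of the head and the tail.

Fix these two types. Fix also the ordered list of those runs between positions $p$ and $q$
that are different from $(2)$, and let $t$ be their number.
This is one of finitely many choices, and the set of choices depends only on $R$.
The positions $p+1,\dots,q$ now contain $s-b$ runs and $d-s-a$ entries equal to 1,
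where the integers $a$ and $b$ depend only on our choice.
We have $b\ge t$, since each listed run has excess at least 2.
Each run stands immediately before a different entry 1.
So there are $\binom{d-s-a}{s-b}\binom{s-b}t$ arrangements if $s\ge b+t$, and none otherwise.
The count (\ref{eq:w}) factors at singleton layers, and each of the $s-b-t$ runs $(2)$ has weight 3.
Thus each arrangement gives a constant multiple of $n!\,3^s$ rooted graphs.
The contribution of our choice to $E_2/h_2$ is therefore a constant times
$$\frac{s_{(b+t)}}{d^b}\prod_{0\le i<s-b}\left(1-\frac{s+a+i}{d}\right)
=\frac{s_{(b+t)}}{d^b}\exp\bigg(-\sum_{m\ge1}\frac1{m\,d^m}\sum_{0\le i<s-b}(s+a+i)^m\bigg).$$
For $s\ge b$ the innermost sum is a polynomial in $s$ of degree $m+1\le2m$.
The polynomial $s_{(b+t)}$ has degree at most $2b$, and vanishes for $s<b+t$.
Since $s^2/d\to0$, we can expand the exponential and get
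$$E_2/h_2=\sum_{r=0}^RP_r(s)d^{-r}+O\left((s^2/d)^{R+1}\right),\qquad \deg P_r\le2r.$$
Letting $d\to\infty$ with $s$ fixed shows that the $P_r$ do not depend on $R$.
It remains to compute $P_0$ and $P_1$, for which only $j=s-1$ and $j=s$ matter.

\medskip
{\bf Case 1.}\quad $j=s-1$.

One run has excess 2 and the others are $(2)$.
For a given list of runs there are $(1+O(s^2/d))d^{s-1}/(s-1)!$ placements,
and the same estimate holds for the number of placements to which Lemma~\ref{lm:half} applies.
The total weight of the lists is $(s-1)3^{s-2}c_2$. So
$$\frac{\Sigma_{s-1}}{h_2}=\frac{109\,s(s-1)}{27d}+O(s^4/d^2).$$

{\bf Case 2.}\quad $j=s$.

All runs are $(2)$. There are $\binom{d-s}s$ profiles with $n_d=1$, each with $w=3^s$,
and $\binom{d-s-1}{s-1}$ of them have $n_1=2$.
In one third of the rooted graphs with $n_1=2$, the layer $N_1$ contains a vertex of degree 1.
Then the diameter exceeds $d$, and $\phi=0$.
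In all other rooted graphs with $n_d=1$, every vertex off the path has a neighbor among $v_1,\dots,v_{d-2}$.
Then the diameter is $d$, $D(G)$ is a star with center $v_d$, and $\phi=1/2$.

If $n_d=2$ and $n_1=n_2=1$, then in the same way $D(G)$ is a star with center $v_0$, and $\phi=0$.
The remaining profiles have two of their runs at the ends, and contribute $O(h_2s^2/d^2)$. Hence
\begin{align*}
\frac{\Sigma_s}{h_2}&=\frac{s!}{d^s}\left(\binom{d-s}s-\frac13\binom{d-s-1}{s-1}\right)+O(s^2/d^2)\\
&=1-\frac{3s^2-s}{2d}-\frac{s}{3d}+O(s^4/d^2).
\end{align*}

The two cases give $P_0=1$ and $P_1(s)=(137s^2-209s)/54$. Theorem~\ref{thm3} is proved.

\section{Phase transition}\label{phase}

The two terms are compared by the identity
\begin{equation}\label{eq:rho}
\rho:=\frac{h_1}{h_2}=\frac{d-2}{d}\cdot\frac{72}{(s+1)(s+2)}
\left(\frac{2^{(s+4)/2}}{d}\right)^{s-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
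Use Theorem~\ref{thm3} with $R=1$. Since $h_3=O(\varepsilon h_1)$ and $2^{-1/3}<5/6$, we have
$$E_1=h_1\left(1+O(s(5/6)^s)\right),\qquad E_2=h_2\left(1+O(n^{-1}\log^2n)\right)$$
in the respective ranges. Let $s\ge2$.

If $s<2\log d-6$, then $\rho=O(1/n)$.
Indeed, for $s\le4$ we have $\rho=O(d^{1-s})$.
For $5\le s\le\frac32\log d$ the base in (\ref{eq:rho}) is at most $4d^{-1/4}$, and for the larger $s$ it is at most $1/2$.
So $h_1$ and $E_1$ are both $O(h_2/n)$, and the formula follows.

Otherwise $s\ge2\log n-O(1)$, we are in the block range, and $s(5/6)^s=O(n^{-\gamma}\log n)$.
This gives the formula if we are also in the snake range.
If not, the base in (\ref{eq:rho}) is at least $2^{s/6}$, so $h_2=O(h_1/n)$ and the formula holds again.

For sharpness take $s=\lceil2\log n\rceil$ and $R=2$.
Then $h_2$, $h_3$ and $d\,u_3$ are all $o(d\,u_2)$. Hence
$$g(n,d)-h_1-h_2\sim d\,u_2=\Theta(h_1n^{-\gamma}\log n).$$

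We have seen that $h_1=o(h_2)$ outside the block range and $h_2=o(h_1)$ outside the snake range.
So (\ref{eq:H1}) and (\ref{eq:H2}) give $|\mathcal H_i|\ge h_i-o(h_1+h_2)$ for $i=1,2$.
The two classes are disjoint, and consequently
\begin{equation}\label{eq:Hi}
|\mathcal H_i|=h_i+o(h_1+h_2)\qquad(i=1,2,\ s\ge2).
\end{equation}
For $s=1$ Theorem~\ref{thm3} gives $g(n,d)\sim h_2$, and for $s=0$ we have $g(n,d)=n!/2=h_2$.
In these two cases almost all graphs are in $\mathcal H_2$ by (\ref{eq:H2}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For $s\le1$ we have $\xi\to-\infty$ and $\rho\ge12-o(1)$, and the statement follows from the last paragraph.
For $s\ge2$ the proportion is $\rho/(1+\rho)+o(1)$ by (\ref{eq:Hi}).
Put $\Delta=s+4-2L=(2\log L+\xi)/L$.
If $\Delta>1$, then $\xi\to\infty$, and $\rho\to\infty$ by (\ref{eq:rho}).
If $\Delta<-1$, then $\xi\to-\infty$ and $\rho\to0$.
If $|\Delta|\le1$, then $s=2L+O(1)$ and $\log d=L+O(L/n)$, so
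$$\log\rho=\frac{s-1}2\,\Delta+\log\frac{72}{4L^2}+o(1)=(1+O(1/L))\,\xi+\log18+o(1).$$
This gives the proportion. The last assertion follows from $g(n,d)\sim h_1+h_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $r_d=g(n,d+1)/g(n,d)$. By Theorem~\ref{thm1}, $r_2$ is exponentially small.
For $d\ge3$ we have $h_1(n,d+1)/h_1(n,d)=O(s2^{-s})$,
and in the snake range $h_2(n,d+1)/h_2(n,d)\sim s/(3n)$.
By Theorem~\ref{thm2}, $r_d\sim s/(3n)$ for $s\le2\log n-4$, and $r_d=O(s2^{-s})$ for $s\ge2\log n$.
In between, Theorem~\ref{thm1} bounds $r_d$ by $1+o(1)$ times the larger of the two ratios.
So $\max_d r_d\sim2\log n/(3n)$.
In particular $\sum_{d'>d}g(n,d')\sim g(n,d+1)$ uniformly in $d$, and the corollary follows.
\end{proof}

\section{Unlabeled graphs}

We prove Theorem~\ref{thm4}.
Write the number of unlabeled graphs on $m$ vertices as $\kappa(m)2^{\binom m2}/m!$.
We use P\'olya's theorem that $\kappa(m)\to1$ (see \cite[Chapter 9]{HP}).
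It implies that $K:=\sup\kappa(m)$ is finite, and that almost all labeled graphs have no nontrivial automorphism.

Let $\tilde h_1=\frac{d-2}2\beta_s$, $\tilde h_2=(4d)^s/(2\,s!)$ and $\tilde h=\tilde h_1+\tilde h_2$.
Then $\tilde h_1/\tilde h_2=(3/4)^s\rho$.
By (\ref{eq:rho}) this ratio tends to 0 outside the block range, and to infinity outside the snake range.

\medskip
{\bf Upper bound.}\quad
Let $\tilde r$ be the number of isomorphism types of rooted graphs.
A type is determined by the profile and, for each run, the type of the layered graph
induced by the run and the adjacent singleton layers.
To obtain all types for a run, choose one representative of an unlabeled graph for each layer,
and then the edges between the layers.
So a run $(m_1,\dots,m_\ell)$ has at most $\prod\kappa(m_i)\le K^\ell$ times as many types as its weight.
For $k\ge2$ let $\tilde c_k$ be the sum, over the runs of excess $k$, of the weight times $\prod\kappa(m_i)$.
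By Lemma~\ref{lm:run}, $\tilde c_k=O(\beta_k)$.
The run $(2)$ has at most $\tilde c_1:=4$ types:
its two vertices are adjacent or not, and one or both are joined to the next layer.

Apply Lemma~\ref{lm:ends} to $(\tilde c_k)$ with $i=1$.
It shows that there are $o(\tilde h)$ types with $j$ runs,
apart from those with $j=s$ and, in the block range, those with $j=1$.
There are at most $2\tilde h_2$ types with $j=s$.

Let $j=1$, in the block range, and put $m=s+2$.
By Lemma~\ref{lm:run}, runs of length other than 2 give $o(\tilde h_1)$ types.
Runs of length 2 in the last two layers give at most $K^22^m2^{\binom m2}/m!=o(\beta_s)$ types.
By (\ref{eq:two}), each of the other $d-2$ positions gives at most
$$\frac{2^{\binom m2}}{m!}\sum_{\substack{a+b=m\\ a,b\ge2}}\binom ma2^b\kappa(a)\kappa(b)=(1+o(1))\beta_s$$
types, because the terms with $\min(a,b)\le\sqrt m$ add up to $o(3^m)$.
Altogether $\tilde r\le(2+o(1))\tilde h$.

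\medskip
{\bf Lower bound.}\quad
Let $f_i$ be the number of isomorphism types in $\mathcal H_i$
in which no automorphism exchanges the two vertices at distance $d$.
In Example~\ref{ex1} such an automorphism would preserve $S$ and exchange the disjoint neighborhoods of $a$ and $b$.
It would therefore be a nontrivial automorphism of $G[S]$,
and in the block range only $o(h_1)$ of the choices allow this.
A type has at most $n!$ labelings, so $f_1\ge(1-o(1))\tilde h_1$ in the block range.

In Example~\ref{ex2} such an automorphism forces the pattern to be invariant under $i\mapsto d-i$.
Since $s\ge2$, the last foot is then determined by the others.
So there are at most $(4d)^{s-1}/(s-1)!$ such patterns.
In the snake range at least $(1-o(1))(4d)^s/s!$ patterns remain, and each type comes from at most two of them.
Thus $f_2\ge(1-o(1))\tilde h_2$ there.

\medskip
It follows that $f_i\ge\tilde h_i-o(\tilde h)$ for all $3\le d\le n-3$.
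Let $\tilde g$ be the number of unlabeled graphs of diameter $d$.
Each has at least one rooted type, and those counted by $f_1+f_2$ have two. Hence
$$(2-o(1))\tilde h\le2(f_1+f_2)\le\tilde g+f_1+f_2\le\tilde r\le(2+o(1))\tilde h.$$
So $\tilde g\sim\tilde h$ and $f_i=\tilde h_i+o(\tilde h)$.
Finally, $\tilde h_1/\tilde h_2$ is obtained from (\ref{eq:rho})
by replacing $72$ by $54$, and $d$ by $4d/3$ in the base.
The calculation in the proof of Theorem~\ref{thm2} now applies with $L=\log(4n/3)$
and the constant $54/4=27/2$. This completes the proof of Theorem~\ref{thm4}.

\end{document}
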